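\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\uhp{\mathfrak{H}}
\newcommand\mm{\mathfrak{m}}
\newcommand\Gm{\Gamma}
\newcommand\tGm{\tilde\Gamma}
\newcommand\tG{\tilde G}
\newcommand\ld{\lambda}
\newcommand\E{\mathcal{E}}
\newcommand\M{\mathcal{M}}
\newcommand\Sc{\mathcal{S}}
\newcommand\B{\mathcal{B}}
\newcommand\Lb{\mathcal{L}}
\newcommand\U{\mathcal{U}}
\newcommand\one{\mathbf{1}}
\newcommand\EE{\mathbf{E}}
\newcommand\Hilb{\operatorname{Hilb}}
\newcommand\coker{\operatorname{coker}}
\newcommand\Wr{\operatorname{Wr}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
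\newcommand\db{\bar\partial}
\newcommand\fl[1]{\lfloor #1\rfloor}

\begin{document}
\title{Higher order Maass forms of prescribed growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which rates of growth at the cusps make the spaces of higher order Maass forms as large as possible. For polynomial growth the answer is obtained for all cofinite groups. For groups with cusps we give a formula for the dimensions in all orders.
\end{abstract}
\maketitle

\section{Introduction}
This paper determines how much growth at the cusps is needed for the spaces of higher order Maass forms to be as large as algebra permits, and how large they are when less growth is allowed.

Let $\Gm\subset\mathrm{PSL}_2(\RR)$ be a cofinite discrete group. A function $f$ on the upper half-plane $\uhp$ is invariant of order $q$ if
\[ f|(\gamma_1-1)\cdots(\gamma_q-1)=0\qquad\text{for all }\gamma_1,\dots,\gamma_q\in\Gm. \]
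Bruggeman and Diamantis \cite{BD} call a $\Gm$-module \emph{maximally perturbable} if it has, in every order, as many invariants as its ordinary invariants allow. Their main theorem says that the eigenfunctions of the Laplacian of even weight with \emph{exponential growth} form such a module, provided $\Gm$ has cusps. They prove the same on the universal covering group. The rate of growth is not specified, and their construction does not preserve polynomial growth. It therefore leaves open the case of Maass forms in the classical sense.

Other work in this area has dealt with different spaces. Dimensions of holomorphic higher order cusp forms that are invariant under the parabolic elements were found in \cite{DO,DS}. Higher order Eisenstein series are constructed in \cite{JO,CHO}. For compact quotients Deitmar \cite{De2} proved a result of maximal type for isotypical components, on which the Laplacian need not act as a scalar.

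We show that cusp forms are the only obstruction to maximal perturbability, and that they always do obstruct, apart from an explicit list of cases that come from holomorphic forms. Suppose that $\Gm$ has $p\geq1$ cusps, that $n=\dim\hom(\Gm,\CC)\geq1$, and that $\ld$ is not one of the finitely many eigenvalues coming from holomorphic forms in the given weight. Let $V$ be the module of $\ld$-eigenfunctions of polynomial growth, and let $m$ be the dimension of the space of cusp forms in $V$. Then the spaces $V^{\Gm,q}$ of forms of order $q$ satisfy
\[ \sum_{q\geq0}\dim\bigl(V^{\Gm,q+1}/V^{\Gm,q}\bigr)\,t^q=\frac{p+(1-t^{d_1})+\dots+(1-t^{d_m})}{1-nt} \]
with positive integers $d_1,\dots,d_m$. Maximal perturbability would mean that the numerator is $p+m$. There is a similar formula for each rate of exponential growth, and it gives the least rate for which the theorem of \cite{BD} holds. We also settle maximal perturbability for the remaining eigenvalues, for cusp forms, for holomorphic forms and for cocompact groups. On the universal covering group, for groups with cusps, the criterion has no exceptions and holds for every complex weight and every character.

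As in \cite{JO,De1}, we regard higher order forms as vector-valued forms for unipotent representations. They turn out to be governed by one finite matrix of non-commutative power series. Cohn's inverse weak algorithm \cite[\S2.9]{Co} then gives the shape of the formula. The main point is that all $m$ exponents $d_i$ are finite, that is, that no cusp form survives all unipotent deformations. For this we deform the representation so that the cusps open, continue the decaying eigenfunctions around a parameter at which the order of a Fourier term vanishes, and apply Green's formula on the other side. Families in which the cusps open are studied in depth in \cite{Br}, and our use of Green's formula is modelled on Rellich's uniqueness theorem for outgoing waves.

We do not compute the $d_i$. That problem resembles the question at which order a cusp form dissolves under a deformation \cite{PS,PR}. For cocompact groups, and on the universal covering group when $n\geq1$, we obtain the criterion but no dimension formula.

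\section{Structure of the paper}
The algebraic part of the argument is in \S\ref{s-alg}. The results on $\uhp$ are stated in \S\ref{s-maass}, and the result on the universal covering group in \S\ref{s-cover}. In \S\ref{s-four} we study vector-valued eigenfunctions by means of their Fourier expansions. In \S\ref{s-fam} we construct the matrix mentioned above and prove the vanishing result that controls its rank. The theorems are deduced in \S\ref{s-proofs}. The appendix contains a tool that is needed only for cocompact groups. References to \cite{BD} follow the numbering of its arXiv version.

\section{Higher order invariants}\label{s-alg}
\subsection{Hilbert series}
Let $\Lambda$ be a finitely generated group, $I$ the augmentation ideal of $\CC[\Lambda]$, and $V$ a right $\CC[\Lambda]$-module. The subspace annihilated by $I^q$ is denoted by $V^{\Lambda,q}$. Sending $v$ to the map $x\mapsto v|x$ gives an exact sequence
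\[ 0\to V^{\Lambda,q}\to V^{\Lambda,q+1}\to\hom(I^q/I^{q+1},V^\Lambda). \]
Following \cite[Definition 3.1]{BD}, $V$ is \emph{maximally perturbable} if the last map is onto for all $q\geq1$. If $V^\Lambda$ has finite dimension, this means that
\[ \dim V^{\Lambda,q}=\dim V^\Lambda\cdot\dim\bigl(\CC[\Lambda]/I^q\bigr)\qquad\text{for all }q, \]
and we put
\[ \Hilb(V)=\sum_{q\geq0}\dim\bigl(V^{\Lambda,q+1}/V^{\Lambda,q}\bigr)\,t^q. \]
If $\hom(\Lambda,\CC)=0$, then $I=I^2$ and there are no invariants of higher order.

\subsection{Modules presented by a matrix}
Let $R=\varprojlim\CC[\Lambda]/I^q$, with maximal ideal $\mm$. A \emph{unipotent module} is a finite-dimensional left $\CC[\Lambda]$-module killed by a power of $I$; it is an $R$-module. An example is
\[ U_q=\bigl(\CC[\Lambda]/I^q\bigr)^*,\qquad(\gamma u)(x)=u(x\gamma). \]
A $\mu\times e$ matrix $A$ with entries in $\mm$ defines a linear map $A_U:U^e\to U^\mu$ for each unipotent $U$. We say that $A$ \emph{presents} $V$ if $\dim V^{\Lambda,q}=\dim\ker A_{U_q}$ for all $q$.

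\begin{lem}\label{l-alg}
Suppose that $A$ presents $V$.

{\rm i)} $V$ is maximally perturbable if and only if $A=0$.

{\rm ii)} Suppose that $R$ is the ring of power series in $n\geq1$ non-commuting variables. Then there are $\mu'\leq\mu$ and positive integers $d_1,\dots,d_{\mu'}$ such that
\[ \Hilb(V)=\frac{e-t^{d_1}-\dots-t^{d_{\mu'}}}{1-nt}, \]
and $\operatorname{rank}A_U\leq\mu'\dim U$ for every unipotent $U$.
\end{lem}
\begin{proof}
i) We have $\dim V^\Lambda=e$. So $V$ is maximally perturbable if and only if all $A_{U_q}$ vanish, and $U_q$ is a faithful $R/\mm^q$-module.

ii) Let $J\subset R^e$ be the left submodule generated by the rows $a_i$ of $A$. The kernel of $A_{U_q}$ is dual to $R^e/(J+\mm^qR^e)$. Let $d_i\in\{1,2,\dots,\infty\}$ be the order of $a_i$, and $\bar a_i$ its homogeneous part of lowest degree. Fix $N$. Multiplying $A$ on the left by an element of $\mathrm{GL}_\mu(R)$, we may assume that $\sum_i\min(d_i,N)$ is as large as possible and that $d_1\leq d_2\leq\cdots$.

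The $\bar a_i$ with $d_i<N$ are then left linearly independent over the free algebra. Otherwise there is a homogeneous relation $\sum_{j\leq i}c_j\bar a_j=0$ with $c_i\neq0$, in which $\deg c_j\geq\deg c_i$. Choose a word occurring in $c_i$, collect the terms that begin with this word, and cancel it. This gives a homogeneous relation $\bar a_i=\sum_{j<i}c_j'\bar a_j$. Replacing $a_i$ by $a_i-\sum_{j<i}c'_ja_j$ increases $d_i$, a contradiction.

It follows that in degrees below $N$ the lowest parts of the elements of $J$ form the free module on these $\bar a_i$. Hence
\[ (1-nt)\Hilb(V)\equiv e-\sum_{d_i<N}t^{d_i}\pmod{t^N}. \]
As $N$ is arbitrary, the formula follows. For large $N$ the other $\mu-\mu'$ rows have entries in $\mm^N$, and so act as zero on a given $U$.
\end{proof}

\section{Maass forms}\label{s-maass}
Let $\Gm$ be cofinite, of genus $g$, with $p\geq0$ classes of cusps. Let $X$ be the compactification of $\Gm\backslash\uhp$, and put $n=\dim\hom(\Gm,\CC)$. Thus $n=2g$ if $p=0$. If $p\geq1$, then $n=2g+p-1$ and $\Gm$ is the free product of a free group of rank $n$ and finite cyclic groups. Elements of finite order become trivial in $R$, so in this case $R$ is the ring of power series in $n$ non-commuting variables. For each cusp $\kappa$ choose $\sigma_\kappa\in\mathrm{PSL}_2(\RR)$ with $\sigma_\kappa\infty=\kappa$ such that $\sigma_\kappa^{-1}\Gm_\kappa\sigma_\kappa$ is the group of integral translations.

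\subsection{General Maass forms}
Let $k\in2\ZZ$. We use the action and the Laplacian
\[ f|\gamma\,(z)=e^{-ik\arg(cz+d)}f(\gamma z),\qquad\omega_k=-y^2(\partial_x^2+\partial_y^2)+iky\partial_x. \]

\begin{defn}
Let $\ld\in\CC$ and $a\geq0$. The module $\E_k^a(\Gm,\ld)$ consists of the solutions of $\omega_kf=\ld f$ for which there is $C$ such that, at all cusps and locally uniformly in $x$,
\begin{equation}\label{growth}
f\bigl(\sigma_\kappa(x+iy)\bigr)=O(y^Ce^{2\pi ay})\qquad(y\to\infty).
\end{equation}
We put $\M_k(\Gm,\ld)=\E_k^0(\Gm,\ld)$. The submodule $\Sc_k(\Gm,\ld)$ is defined by a bound $O(e^{-\delta y})$ with some $\delta>0$. Its invariants form the space $S_k(\Gm,\ld)$ of cusp forms. The subspace $S_k^a(\Gm,\ld)$ consists of the cusp forms whose Fourier terms of order $j$ vanish at all cusps for $|j|\leq a$.
\end{defn}

If $p=0$ the growth conditions are void, and every Maass form counts as a cusp form. The module in \cite[Theorem 4.2]{BD} is $\bigcup_a\E^a_k(\Gm,\ld)$. Put $\ld_l=\frac l2(1-\frac l2)$. We say that $\ld$ has \emph{holomorphic type $l$} if $\ld=\ld_l$ with $l$ even and $2\leq l\leq|k|$. In weight $0$ there are no such eigenvalues.

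Our result for polynomial growth applies to all groups that have invariants of higher order.

\begin{thm}\label{t-poly}
Let $\Gm$ be cofinite, with or without cusps, with $n\geq1$. For $k\in2\ZZ$ and $\ld\in\CC$ the following are equivalent.

{\rm a)} $\M_k(\Gm,\ld)$ is maximally perturbable.

{\rm b)} $\Sc_k(\Gm,\ld)$ is maximally perturbable.

{\rm c)} $S_k(\Gm,\ld)=0$, or $\ld$ has holomorphic type $l\geq4$.
\end{thm}

For groups with cusps we can treat every rate of growth.

\begin{thm}\label{t-dim}
Let $p\geq1$ and $n\geq1$, and suppose that $\ld$ is not of holomorphic type.

{\rm i)} Let $a\geq0$ and $m=\dim S^a_k(\Gm,\ld)$. There are positive integers $d_1,\dots,d_m$ such that
\[ \Hilb\bigl(\E^a_k(\Gm,\ld)\bigr)=\frac{p(2\fl a+1)+\sum_{i=1}^m(1-t^{d_i})}{1-nt}. \]
In particular, $\E_k^a(\Gm,\ld)$ is maximally perturbable if and only if $S_k^a(\Gm,\ld)=0$.

{\rm ii)} Let $m=\dim S_k(\Gm,\ld)$. There are $m'$ with $m\leq m'\leq m+p$ and positive integers $d'_1,\dots,d'_{m'}$ such that
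\[ \Hilb\bigl(\Sc_k(\Gm,\ld)\bigr)=\frac{m-\sum_{i=1}^{m'}t^{d'_i}}{1-nt}. \]
\end{thm}

\begin{thm}\label{t-type}
Let $p\geq1$ and $n\geq1$, and let $\ld$ have holomorphic type $l$. Then $\E_k^a(\Gm,\ld)$ is maximally perturbable if and only if $S^a_k(\Gm,\ld)=0$ or there is no non-zero weakly holomorphic form of weight $2-l$ with poles of order at most $a$ at the cusps. With $m=\dim S_k(\Gm,\ld)$,
\[ \Hilb\bigl(\M_k(\Gm,\ld)\bigr)=\frac{p+m}{1-nt}\quad(l\geq4),\qquad\Hilb\bigl(\M_k(\Gm,\ld)\bigr)=\frac{p+g-gt}{1-nt}\quad(l=2). \]
\end{thm}

\noindent\emph{Remarks.}
i) The spaces $S_k^a(\Gm,\ld)$ have finite dimension, decrease with $a$, and have intersection zero. So there is a least $a_0\geq 0$, an integer, with $S_k^{a_0}(\Gm,\ld)=0$. In the situation of Theorem~\ref{t-dim}, the growth $O(y^Ce^{2\pi a_0y})$ suffices for the theorem of Bruggeman and Diamantis, in all orders at once, and no smaller exponential rate does.

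ii) If $n=1$, as for $\Gm_0(2)$, the series in Theorem~\ref{t-dim}~ii) must be a polynomial, since its coefficients are non-negative. The cusp forms of all orders together then form a space of finite dimension.

\subsection{Holomorphic automorphic forms}
Let $\E_k^{a,\mathrm{hol}}(\Gm)$ be the submodule of those $f\in\E_k^a(\Gm,\ld_k)$ for which $y^{-k/2}f$ is holomorphic. The following sharpens \cite[Theorem 4.3]{BD}.

\begin{thm}\label{t-hol}
Let $\Gm$ be cofinite, $k\in2\ZZ$ and $a\geq0$. The module $\E_k^{a,\mathrm{hol}}(\Gm)$ fails to be maximally perturbable if and only if it contains a non-zero invariant and there is a non-zero holomorphic form of weight $2-k$ that vanishes to order greater than $a$ at all cusps.
\end{thm}

\section{Maass forms with generalised weight on the universal covering group}\label{s-cover}
We recall some facts from \cite[\S5]{BD}. The universal covering group $\tG$ is identified with $\uhp\times\RR$. Left translation has the form $(z,\theta)\mapsto(\gamma z,\theta-\arg(cz+d))$, for a branch of the argument. The centre is generated by $\zeta:(z,\theta)\mapsto(z,\theta+\pi)$. The Casimir operator is $\omega=-y^2(\partial_x^2+\partial_y^2)+y\partial_x\partial_\theta$. We lift each $\sigma_\kappa$ to $\tG$.

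The inverse image $\tGm$ of $\Gm$ is generated by the central element $\zeta$, by elements $\pi_\kappa$ with $\pi_\kappa\sigma_\kappa(z,\theta)=\sigma_\kappa(z+1,\theta)$ for $p$ representative cusps, and by elements $\varepsilon_1,\dots,\varepsilon_h,\eta_1,\dots,\eta_{2g}$. The relations are
\begin{equation}\label{rel}
\varepsilon_j^{v_j}=\zeta,\qquad\prod_\kappa\pi_\kappa\prod_j\varepsilon_j\prod_i[\eta_{2i-1},\eta_{2i}]=\zeta^{2g-2+p+h},
\end{equation}
where the $v_j$ are the elliptic orders. Putting $\zeta=1$ gives $\Gm$.

Let $k\in\CC$, and let $\chi:\tGm\to\CC^*$ be a character with $\chi(\zeta)=e^{\pi ik}$. It need not be unitary. The module $\tilde\E_k^a(\chi,\ld)$ consists of the smooth $f$ on $\tG$ with $\omega f=\ld f$ such that $e^{-ik\theta}f$ is a polynomial in $\theta$, and such that $f(\sigma_\kappa(x+iy,\theta))$ satisfies the bound in \eqref{growth}, locally uniformly in $x$ and $\theta$. The action is $f|\gamma\,(\sigma)=\chi(\gamma)^{-1}f(\gamma\sigma)$. The functions $f(z,0)e^{ik\theta}$ form the submodule of \emph{strict weight}. It is a $\Gm$-module, and for $\chi=1$ it is $\E_k^a(\Gm,\ld)$.

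An invariant has at $\kappa$ Fourier terms of the orders $\nu$ with $e^{2\pi i\nu}=\chi(\pi_\kappa)$. Let $S^a_k(\chi,\ld)$ be the space of invariants in $\tilde\E^a_k(\chi,\ld)$ whose Fourier terms with $|\re\nu|\leq a$ all vanish.

\begin{thm}\label{t-cover}
Let $p\geq1$, $k,\ld\in\CC$ and $a\geq0$, let $\chi$ be as above, and put $m=\dim S^a_{-k}(\chi^{-1},\ld)$.

{\rm i)} The $\tGm$-module $\tilde\E^a_k(\chi,\ld)$ is maximally perturbable if and only if $m=0$.

{\rm ii)} We have $m=0$ for all large $a$. If $m=0$, the submodule of strict weight is a maximally perturbable $\Gm$-module.

{\rm iii)} If $n=0$, there are positive integers $d_1,\dots,d_m$ such that the Hilbert series of $\tilde\E^a_k(\chi,\ld)$ is $(e-\sum_it^{d_i})/(1-t)$, where $e$ is the dimension of its space of invariants.
\end{thm}

For $\chi=1$ we have $m=\dim S^a_k(\Gm,\ld)$, and taking the union over $a$ gives \cite[Theorems 4.2 and 6.5]{BD}.

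As an example take the modular group, $\chi=1$ and $k=0$. Polynomial growth suffices if and only if $\ld$ is not a cuspidal eigenvalue. The rate $a=1$ suffices if and only if the spaces of even and of odd cusp forms with eigenvalue $\ld$ both have dimension at most one. Indeed, these spaces are stable under the Hecke operators, and a Hecke eigenform has non-zero first coefficient.

\section{Vector-valued forms and their Fourier expansions}\label{s-four}
From now on $\ld$ is fixed.

\subsection{Coefficient systems}
A \emph{system} is a finite-dimensional space $U$ with a representation $\rho$ of $\tGm$ and an endomorphism $K$ that commutes with $\rho$ and satisfies $\rho(\zeta)=e^{\pi iK}$. The dual $U^*$ carries the contragredient representation and $-K^{T}$. In a tensor product the endomorphisms $K$ are added. A system is \emph{unitary} if $\rho$ is unitary and $K$ is a real scalar.

A pair $(\chi,k)$ as in \S\ref{s-cover} is a system, which we denote by $\chi$, or by $\one_k$ if the character is trivial. A representation of $\Gm$ is a system with $K=0$. A unipotent $\tGm$-module is a system with the nilpotent endomorphism $K=\frac1{\pi i}\log\rho(\zeta)$.

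A \emph{section} of $U$ is a function $F:\tG\to U$ with
\[ F(\gamma\sigma)=\rho(\gamma)F(\sigma)\quad(\gamma\in\tGm),\qquad F(z,\theta)=e^{i\theta K}F(z,0). \]
Put $F_\kappa(z)=F(\sigma_\kappa(z,0))$, and write $\rho(\pi_\kappa)=e^{2\pi iN_\kappa}$ with $N_\kappa$ a polynomial in $\rho(\pi_\kappa)$. Then $e^{-2\pi ixN_\kappa}F_\kappa$ has period $1$ in $x$. We expand it in a Fourier series and split $U$ into the generalised eigenspaces of $N_\kappa$. This writes $F_\kappa$ as a sum of \emph{Fourier terms} $e^{2\pi ixN}h(y)$. Here $N$ is a restriction of $N_\kappa+j$, with $j\in\ZZ$, and has a single eigenvalue $\nu$, the \emph{order} of the term. If $\omega F=\ld F$, then
\begin{equation}\label{ode}
h''=\bigl(4\pi^2N^2-2\pi NK\,y^{-1}-\ld y^{-2}\bigr)h.
\end{equation}
Let $\Sigma(U)$ be the discrete set of all numbers $\pm\re\nu$, for all cusps.

\subsection{Weighted spaces}
For $b\in\RR$ and $s=0,2$, let $\B^s_b(U)$ be the Hilbert space of sections that are locally in the Sobolev space $H^s$ and for which $e^{-2\pi by}F_\kappa$ is in the Euclidean space $H^s$ of the strip $0<x<1$, $y>1$, at each of the $p$ representative cusps. Let $\mathsf y$ be a positive smooth function on $\Gm\backslash\uhp$ that equals $y$ high in each cusp. Put
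\[ P=\mathsf y^{-2}(\omega-\ld):\B^2_b(U)\to\B^0_b(U),\qquad Z_b(U)=\ker P. \]
On the strips $P$ is uniformly elliptic, and its coefficients and their derivatives are bounded. So we may use interior elliptic estimates on unit squares. In particular, every eigenfunction in $\B^0_b(U)$ lies in $Z_b(U)$.

\begin{lem}\label{l-fred}
If $b\notin\Sigma(U)$, then $P$ is Fredholm, with index independent of $\ld$, and its cokernel is dual to $Z_{-b}(U^*)$.
\end{lem}
\begin{proof}
This is the standard theory for cylindrical ends \cite{LM}. In a cusp, after conjugation by $e^{2\pi ixN_\kappa}$, the operator $P$ is $-\partial_y^2-(\partial_x+2\pi iN_\kappa)^2$ plus an operator of order one with coefficients $O(1/y)$. The latter is compact from $\B^2_b$ to $\B^0_b$, and so is $\ld\mathsf y^{-2}$. The former is invertible between the weighted spaces on the full cylinder, by Fourier transformation, because $(2\pi b+it)^2\neq4\pi^2\nu^2$ for real $t$. Patching these inverses with an interior parametrix inverts $P$ modulo compact operators. Finally, the pairing $\int_{\Gm\backslash\uhp}\langle F,G\rangle\,\mathsf y^2\,y^{-2}dx\,dy$ identifies $\B^0_{-b}(U^*)$ with the dual of $\B^0_b(U)$, and $P$ is its own formal transpose.
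\end{proof}

\begin{lem}\label{l-asym}
Let $0\leq a<b$ with $(a,b]\cap\Sigma(U)=\emptyset$.

{\rm i)} $Z_b(U)$ consists of the eigenfunctions with $F_\kappa=O(y^Ce^{2\pi ay})$ on the strips, for some $C$.

{\rm ii)} For $F\in Z_b(U)$, the sum of the Fourier terms with $|\re\nu|>a$ is $O(e^{-2\pi b'y})$ for some $b'>b$, and so are its derivatives. We have $F\in Z_{-b}(U)$ if and only if all the other terms vanish.
\end{lem}
\begin{proof}
Consider first one Fourier term, and put $\varrho=|\re\nu|$. Bring $N$ and $K$ into triangular form together. The diagonal equations in \eqref{ode} are Whittaker equations, or Euler equations if $\nu=0$. They have a basis of solutions asymptotic to powers of $y$ times $e^{\pm2\pi\nu y}$, possibly with a factor $\log y$ if $\nu=0$. Solving for the coordinates successively, by variation of constants, shows that all solutions are $O(y^Ce^{2\pi\varrho y})$.

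If $\varrho>b$, an inhomogeneous term $O(y^Ce^{-2\pi\varrho y})$ admits a particular solution of the same kind, with a larger $C$. By induction on the coordinates, a solution with $e^{-2\pi by}h\in L^2$ is then $O(y^Ce^{-2\pi\varrho y})$. If $\varrho<b$, no non-zero solution has $e^{2\pi by}h\in L^2$, as one sees from its first non-zero coordinate.

It remains to treat the part $f$ of $e^{-2\pi ixN_\kappa}F_\kappa$ with frequencies $|j|>j_0$, for a large $j_0$. Put $u(y)=\int_0^1|f|^2dx$. By \eqref{ode} we have $u''\geq c^2u$ for $y\geq1$, where $c$ can be made as large as we like by the choice of $j_0$. So $e^{-cy}(u'+cu)$ is non-decreasing. If it were positive somewhere, then $u\gg e^{cy}$ for large $y$, which contradicts $F\in\B^0_b$ when $c>4\pi b$. Hence $u'+cu\leq0$ and $u=O(e^{-cy})$. Elliptic estimates turn this into pointwise bounds for $f$ and its derivatives. Both assertions follow.
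\end{proof}

For a unitary system we shall use two more facts. First, complex conjugation identifies $Z_{-b}(U^*)$ with the space $Z_{-b}(U)$ for the eigenvalue $\bar\ld$. Since $\omega$ is essentially self-adjoint, for $b>0$ both spaces vanish unless $\ld$ is real. Secondly, let $\ld$ be real and $F\in Z_b(U)$, with $a,b$ as in Lemma~\ref{l-asym}. Split the Fourier terms into scalar terms $h_\iota$ of orders $\nu_\iota$, using orthonormal eigenbases of the $\rho(\pi_\kappa)$. The Wronskians $\Wr(h_\iota,\bar h_\iota)=h_\iota\bar h_\iota'-h_\iota'\bar h_\iota$ are constant. Green's formula on the surface truncated at height $y$, with $y\to\infty$, gives the Maass--Selberg relation
\begin{equation}\label{ms}
\sum_{|\nu_\iota|\leq a}\Wr(h_\iota,\bar h_\iota)=0,
\end{equation}
in which all representative cusps contribute.

\begin{lem}\label{l-index}
For $U=\one_k$ and $\fl a<b<\fl a+1$, the index of $P$ is $p(2\fl a+1)$.
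\end{lem}
\begin{proof}
We may take $\ld=i$. Then the cokernel is zero. For each of the $p(2\fl a+1)$ pairs $(\kappa,j)$ with $|j|\leq a$, the solutions of \eqref{ode} that are square integrable at infinity for $y^{-2}dy$ form a line. Map $F\in Z_b$ to its Fourier terms modulo these lines. This map is injective, because there are no square integrable eigenfunctions. It is surjective: if $\phi$ is one such term, cut off smoothly to its cusp, then $(\omega-i)\phi$ has compact support, and we can take $F=\phi-(\omega-i)^{-1}(\omega-i)\phi$ with the $L^2$-resolvent.
\end{proof}

\subsection{Higher order forms as sections}
Let $\Lambda$ be $\tGm$ or $\Gm$. Let $V$ be $\tilde\E^a_k(\chi,\ld)$ in the first case, and its submodule of strict weight in the second.

\begin{lem}\label{l-sect}
If $b>a$ and $(a,b]\cap\Sigma(\chi)=\emptyset$, then $V^{\Lambda,q}\cong Z_b(\chi\otimes U_q)$. Likewise $\Sc_k(\Gm,\ld)^{\Gm,q}\cong Z_{-b}(\one_k\otimes U_q)$ for $0<b<1$.
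\end{lem}
\begin{proof}
To $f\in V^{\Lambda,q}$ attach the $U_q$-valued function given by $F(\sigma)(x)=(f|x)(\sigma)$. It has the required transformation law under $\tGm$. If $K$ belongs to $\chi\otimes U_q$, then $e^{-i\theta K}F(z,\theta)$ is a polynomial in $\theta$ with period $\pi$, hence independent of $\theta$. So $F$ is a section. The inverse map is $f=F(\cdot)(1)$. The translates of $f$ span the same finite-dimensional space as the coordinates of $F$. Therefore the bound for $f$ at all cusps is equivalent to the bound for $F$ on the $p$ strips. Now apply Lemma~\ref{l-asym}, noting that $\Sigma(\chi\otimes U_q)=\Sigma(\chi)$.
\end{proof}

\section{Families of coefficient systems}\label{s-fam}
\subsection{Reduction to a finite matrix}
A \emph{holomorphic family} of systems is one in which the space is fixed and $\rho_w$, $K_w$ depend holomorphically on $w$ in a connected open set $\Omega\subset\CC^d$.

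\begin{prop}\label{p-red}
{\rm i)} Let $U_w$ be a holomorphic family with $b\notin\Sigma(U_w)$ for all $w$. Near each $w_0$ there is a holomorphic matrix $A(w)$ whose kernel and cokernel are isomorphic to those of $P$ on $\B^2_b(U_w)$. The isomorphism of kernels is the restriction of a linear map into $H^2_{\mathrm{loc}}$ that is holomorphic in $w$.

{\rm ii)} Let $\Lambda=\tGm$ or $\Gm$, and $b\notin\Sigma(\chi)$. Put $e=\dim Z_b(\chi)$ and $\mu=\dim Z_{-b}(\chi^*)$. There is a $\mu\times e$ matrix $A$ over $\mm$ such that for all unipotent $\Lambda$-modules $U$
\[ \ker A_U\cong Z_b(\chi\otimes U),\qquad(\coker A_U)^*\cong Z_{-b}(\chi^*\otimes U^*). \]

{\rm iii)} In the situation of {\rm ii)}, let $U_w$ be a holomorphic family with $b\notin\Sigma(\chi\otimes U_w)$, with $K_w=0$ if $\Lambda=\Gm$, and with $\rho_{w_0}=1$ and $K_{w_0}=0$ for some $w_0$. Then for every $w$,
\[ \inf_{U\neq0\text{ unipotent}}\frac{\dim\coker A_U}{\dim U}\leq\frac{\dim Z_{-b}(\chi^*\otimes U_w^*)}{\dim U_w}. \]
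\end{prop}
\begin{proof}
Choose $\psi\in C^\infty(\uhp)$ with $\sum_{\gamma\in\Gm}\psi(\gamma^{-1}z)=1$. We can arrange that, outside a compact set, $\psi$ is supported in the $p$ sets $\sigma_\kappa\{|x|\leq1,\ y\geq2\}$ and is there a function of $x$ alone. Write $\theta(\sigma)$ for the second coordinate of $\sigma\in\tG$.

i) For $\sigma=(z,\theta)$ put
\[ T_w(\sigma)=\sum_{\gamma\in\Gm}\psi(\gamma^{-1}z)\,\rho_w(\gamma)\,e^{i\theta(\gamma^{-1}\sigma)K_w}\,e^{-i\theta(\gamma^{-1}\sigma)K_{w_0}}\,\rho_{w_0}(\gamma)^{-1}. \]
The terms do not depend on the lift of $\gamma$ to $\tGm$. Multiplication by $T_w$ takes sections of $U_{w_0}$ to sections of $U_w$. On the strips only finitely many terms occur, and they have bounded derivatives. Also $T_{w_0}=1$. So for $w$ near $w_0$, $T_w$ is an isomorphism of the spaces $\B^s_b$, and $T_w^{-1}PT_w$ is a holomorphic family of operators $\B^2_b(U_{w_0})\to\B^0_b(U_{w_0})$.

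Split the source into the kernel at $w_0$ and a closed complement. Split the target into a complement of the range at $w_0$ and this range. In the resulting block matrix $(P_{ij})$ only $P_{22}$ is non-zero at $w_0$, and it is invertible near $w_0$. Take
\begin{equation}\label{schur}
A=P_{11}-P_{12}P_{22}^{-1}P_{21}.
\end{equation}
The isomorphism of kernels is $v\mapsto T_w(v-P_{22}^{-1}P_{21}v)$.

ii) Put $K_R=\frac1{\pi i}\log\zeta\in\mm$, which is zero if $\Lambda=\Gm$, and
\[ T(\sigma)=\sum_{\gamma\in\Gm}\psi(\gamma^{-1}z)\,\gamma\,e^{i\theta(\gamma^{-1}\sigma)K_R}\in1+\mm. \]
For each unipotent $U$, multiplication by $T$ identifies $\B^s_b(\chi)\otimes U$ with $\B^s_b(\chi\otimes U)$. Modulo each $\mm^q$, the operator $T^{-1}PT$ lies in the tensor product of $R/\mm^q$ with the space of bounded operators $\B^2_b(\chi)\to\B^0_b(\chi)$. Modulo $\mm$ it is $P$. Split these two spaces as in i). Then $P_{22}$ is invertible modulo every $\mm^q$, and \eqref{schur} defines a matrix over $\mm$ with the stated properties, by Lemma~\ref{l-fred}.

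iii) Let $c$ be the least dimension of the cokernel of $P$ for $\chi\otimes U_w$, $w\in\Omega$. By i) it is attained outside a nowhere dense analytic subset of $\Omega$. Choose a line $w_0+\tau v$ on which it is attained for small $\tau\neq0$. Reducing $\rho_{w_0+\tau v}$ and $K_{w_0+\tau v}$ modulo $\tau^q$ gives a unipotent $\Lambda$-module $U=U_{w_0}[\tau]/(\tau^q)$. The action of $T$ on it is the reduction of $T_{w_0+\tau v}$. With the splittings induced from those for $\chi$, the map $A_U$ is therefore the reduction of $A(w_0+\tau v)$. The Smith normal form over $\CC[[\tau]]$ gives $\dim\coker A_U=cq+O(1)$. Let $q\to\infty$.
\end{proof}

\subsection{Opening the cusps}
Write $\ld=\frac14-s^2$, and let $W_{\xi,s}$ be the Whittaker function that decays at $+\infty$. It is holomorphic in $\xi$ and in the logarithm of its argument, and it never vanishes identically.

\begin{lem}\label{l-wr}
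Let $\xi$ and $\ld$ be real, and $h(t)=W_{\xi,s}(e^{\pi i}t)$ for $t>0$. Then
\[ \Wr(h,\bar h)=2\pi i\,\phi(\xi),\qquad\phi(\xi)=\frac1{\Gamma(\frac12+s-\xi)\,\Gamma(\frac12-s-\xi)}. \]
If $\ld>0$ and $\xi\in\ZZ$, then $\phi(\xi)>0$.
\end{lem}
\begin{proof}
By continuity we may assume $2s\notin\ZZ$. We use the formulas \cite[\S13.14]{NIST}
\begin{gather*}
W_{\xi,s}=\sum_\pm\frac{\Gamma(\mp2s)}{\Gamma(\frac12\mp s-\xi)}M_{\xi,\pm s},\qquad\Wr(M_{\xi,s},M_{\xi,-s})=-2s,\\
M_{\xi,s}(e^{\pm\pi i}t)=\pm ie^{\pm\pi is}M_{-\xi,s}(t).
\end{gather*}
Since $\bar h(t)=W_{\xi,s}(e^{-\pi i}t)$, they give
\[ \Wr(h,\bar h)=\Gamma(2s)\Gamma(-2s)\,\phi(\xi)\cdot2i\sin(2\pi s)\cdot(-2s)=2\pi i\,\phi(\xi). \]
If $\ld>0$, then $s$ is imaginary or $-\frac12<s<\frac12$. For $\xi\in\ZZ$ the two Gamma factors are then non-zero complex conjugates, or real numbers of the same sign.
\end{proof}

\begin{prop}\label{p-open}
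Let $p\geq1$ and $\ld\in\RR$. Let $U_r$, $r\in\CC$, be a holomorphic family that is unitary for real $r$, with $K_r=k+cr$ for real numbers $k,c$. Suppose that each $\rho_r(\pi_\kappa)$ is diagonal, with entries $e^{2\pi i(\nu_{\kappa,i}+\beta_{\kappa,i}r)}$, where the $\nu_{\kappa,i}$ are real and the $\beta_{\kappa,i}$ are real and non-zero. Assume one of the following:

{\rm a)} $c\neq0$ and all $\beta_{\kappa,i}$ are positive;

{\rm b)} $c=0$, $k\in2\ZZ$ and $\ld>0$.

\noindent Then for all real $r$ outside a countable set, $Z_{-b}(U_r)=0$ for every $b>0$.
\end{prop}
\begin{proof}
Here ``almost all'' means outside a countable set. Put $S(r)=\bigcup_{b>0}Z_{-b}(U_r)$. The scalar Fourier terms $h_\iota$ are indexed by $\iota=(\kappa,i,j)$, and have orders $\nu_\iota(r)=\nu_{\kappa,i}+j+\beta_\iota r$, with $\beta_\iota=\beta_{\kappa,i}$.

Fix $r_1\in\RR$, and let $J$ be the finite set of $\iota$ with $\nu_\iota(r_1)=0$. Choose $\delta>0$ and a disc $B$ centred at $r_1$ on which $|\nu_\iota(r)|<\delta$ for $\iota\in J$ and $|\re\nu_\iota(r)|>\delta$ for $\iota\notin J$. We take $B$ so small that Proposition~\ref{p-red}~i) applies on it for $b=\pm\delta$. We claim that
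\begin{equation}\label{claim}
S(r)=Z_{-\delta}(U_r)\qquad\text{for almost all real }r\in B.
\end{equation}

Fix $\epsilon=\pm1$ and write $r=r_1+\epsilon e^u$, where $u$ runs through a left half-plane. For $\iota\in J$ put
\[ W_\iota(u;y)=W_{\xi_\iota,s}\bigl(4\pi|\beta_\iota|e^uy\bigr),\qquad\xi_\iota=\operatorname{sign}(\epsilon\beta_\iota)\,\frac{k+cr}2. \]
This is a non-zero solution of equation \eqref{ode} for $h_\iota$, and it is holomorphic in $u$. For real $u$ it is the decaying solution. Define
\begin{align*}
S'(u)&=\{F\in Z_\delta(U_r):\Wr(h_\iota,W_\iota(u))=0\text{ for all }\iota\in J\},\\
S''(u)&=\{F\in Z_\delta(U_r):h_\iota=0\text{ for all }\iota\in J\}\subset S'(u).
\end{align*}
The conditions can be expressed in terms of $h_\iota(2)$ and $h_\iota'(2)$, which are continuous functionals on $H^2_{\mathrm{loc}}$. By Proposition~\ref{p-red}~i), both spaces are thus isomorphic to kernels of matrices that are holomorphic in $u$. So their dimensions are constant outside a discrete subset of the half-plane. For real $u$, Lemma~\ref{l-asym} gives $S'(u)=S(r)$ and $S''(u)=Z_{-\delta}(U_r)$.

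Now let $\im u=\pi$. Then $r$ is real again, so $U_r$ is unitary. If $F\in S'(u)$, then $h_\iota=c_\iota W_\iota(u)$ for $\iota\in J$, with constants $c_\iota$. By \eqref{ms} and Lemma~\ref{l-wr},
\[ \sum_{\iota\in J}|c_\iota|^2\,|\beta_\iota|\,\phi(\xi_\iota)=0. \]
In case b) all $\phi(\xi_\iota)$ are positive. In case a) the $\xi_\iota$ are all equal and vary with $r$, so their common value under $\phi$ is non-zero for almost all $r$. In both cases all $c_\iota$ vanish. Thus $S'(u)=S''(u)$ at almost all points of this line. The two generic dimensions are therefore equal, and $S'(u)=S''(u)$ for almost all real $u$ as well. Using both signs $\epsilon$ we obtain \eqref{claim}.

Finally fix any index $\iota$, and let $\varrho_\iota(r)$ be the rank of the map $F\mapsto h_\iota$ on $S(r)$. On $Z_{-\delta}(U_r)$ this rank is the difference of the nullities of two matrices holomorphic on $B$. By \eqref{claim}, $\varrho_\iota$ is constant at almost all real points of $B$. Since $r_1$ was arbitrary and $\RR$ is connected, $\varrho_\iota$ has one and the same value for almost all real $r$. Taking for $r_1$ the zero of $\nu_\iota$, we see from \eqref{claim} that this value is $0$. There are countably many $\iota$. So for almost all $r$, all Fourier terms of all elements of $S(r)$ vanish, and $S(r)=0$.
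\end{proof}

\begin{prop}\label{p-rank}
Let $p\geq1$, $b>0$ and $b\notin\Sigma(\chi)$, and let $A$ be as in Proposition~\ref{p-red}~{\rm ii)}. Suppose that $\Lambda=\tGm$, or that $\Lambda=\Gm$, $n\geq1$, $\chi=\one_k$ and $\ld>0$. Then
\[ \inf_{U\neq0\text{ unipotent}}\frac{\dim\coker A_U}{\dim U}=0. \]
\end{prop}
\begin{proof}
We define a holomorphic family $U_{w,r}$, $(w,r)\in\CC^2$, in each of three cases.

\emph{The case $\Lambda=\tGm$.} By \eqref{rel} there is a homomorphism $\alpha:\tGm\to\RR$ with $\alpha(\pi_\kappa)=2\pi$ for all $\kappa$ and $\alpha(\zeta)=\pi c$, where
\[ c=2p\Big/\Bigl(2g-2+p+\sum_j(1-v_j^{-1})\Bigr)>0. \]
Take $\rho_{w,r}=|\chi|^{-w}e^{ir\alpha}$ and $K_{w,r}=-iw\im k+cr$.

\emph{The case $\Lambda=\Gm$, $p\geq2$.} There is a homomorphism $\alpha:\Gm\to\ZZ$ with the values $1,\dots,1,1-p$ on the $\pi_\kappa$. Take $\rho_{w,r}=e^{2\pi ir\alpha}$.

\emph{The case $\Lambda=\Gm$, $p=1$.} Here $g\geq1$. Take
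\[ \rho_{w,r}(\eta_1)=\begin{pmatrix}e^{\pi ir}&0\\0&e^{-\pi ir}\end{pmatrix},\qquad\rho_{w,r}(\eta_2)=\begin{pmatrix}\cos\frac{\pi w}2&\sin\frac{\pi w}2\\-\sin\frac{\pi w}2&\cos\frac{\pi w}2\end{pmatrix}. \]
Let the other $\eta_i$ and the $\varepsilon_j$ act trivially, and define $\rho_{w,r}(\pi_\kappa)$ by \eqref{rel}. Then $\rho_{w,0}(\pi_\kappa)=1$, and $\rho_{1,r}(\pi_\kappa)$ is diagonal with entries $e^{\mp2\pi ir}$.

In each case $U_{0,0}$ is trivial, and $\Sigma(\chi\otimes U_{w,0})=\Sigma(\chi)$ for $0\leq w\leq1$. So $b\notin\Sigma(\chi\otimes U_{w,r})$ on a connected neighbourhood $\Omega$ of $[0,1]\times\{0\}$. The system $\chi\otimes U_{1,r}$ is unitary for real $r$. If $\ld$ is real, this family satisfies the hypotheses of Proposition~\ref{p-open}, with a) in the first case and b) in the other two. By complex conjugation, $Z_{-b}(\chi^*\otimes U_{1,r}^*)=0$ for some real $r$ with $(1,r)\in\Omega$. If $\ld$ is not real, this holds for $r=0$. Now apply Proposition~\ref{p-red}~iii).
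\end{proof}

\section{Proofs of the theorems}\label{s-proofs}
Given $a$, we take $b>a$ with $(a,b]\cap\Sigma(\chi)=\emptyset$, and we let $A$ be the $\mu\times e$ matrix of Proposition~\ref{p-red}~ii). By Lemma~\ref{l-sect} it presents the module in question. By Lemma~\ref{l-asym},
\[ \mu=\dim S^a_{-k}(\chi^{-1},\ld). \]
For $\chi=\one_k$, complex conjugation shows that $\mu=\dim S^a_k(\Gm,\ld)$, and Lemma~\ref{l-index} gives $e=\mu+p(2\fl a+1)$.

\subsection{The universal covering group}
\begin{proof}[Proof of Theorem~\ref{t-cover}]
Here $\mu=m$. If $m=0$, then $A$ has no rows, for $\Lambda=\tGm$ as well as for $\Lambda=\Gm$, and Lemma~\ref{l-alg}~i) gives maximal perturbability. If $m>0$ and $\Lambda=\tGm$, then $A\neq0$ by Proposition~\ref{p-rank}. The spaces $Z_{-b}(\chi^*)$ have finite dimension, decrease as $b$ grows, and have intersection zero by Lemma~\ref{l-asym}. So they vanish for large $b$. This proves i) and ii).

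If $n=0$, then $g=0$ and $p=1$. By \eqref{rel}, the ring $R$ for $\tGm$ is $\CC[[\zeta-1]]$. Lemma~\ref{l-alg}~ii) applies with one variable and gives $\dim\coker A_U\geq(m-\mu')\dim U$. So $\mu'=m$ by Proposition~\ref{p-rank}.
\end{proof}

\subsection{Weight shifting}
From now on $\Lambda=\Gm$ and $k$ is even. The operators
\[ \EE^\pm=e^{\pm2i\theta}(\pm2iy\partial_x+2y\partial_y\mp i\partial_\theta) \]
commute with left translations and with $\omega$, and shift the weight by $\pm2$. On $\ld$-eigenfunctions, $\EE^+\EE^-$ in weight $j$ and $\EE^-\EE^+$ in weight $j-2$ are multiplication by $4(\ld_j-\ld)$. The kernel of $\EE^-$ in weight $j$ consists of the functions $y^{j/2}\varphi(z)e^{ij\theta}$ with $\varphi$ holomorphic. (See \cite[\S\S5.2, 6.2]{BD}.)

\begin{lem}\label{l-shift}
Let $U$ be a representation of $\Gm$, unipotent if $p\geq1$, and let $b>0$ be non-integral.

{\rm i)} If $\ld$ is not of holomorphic type, then $Z_{-b}(\one_k\otimes U)\cong Z_{-b}(\one_0\otimes U)$.

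{\rm ii)} If $k>0$ and $\ld$ has holomorphic type $l$, then $Z_{-b}(\one_k\otimes U)\cong Z_{-b}(\one_l\otimes U)$. If moreover $U$ is unipotent, and $p\geq1$ or $l\geq4$, then $\EE^-$ annihilates the latter space.
\end{lem}
\begin{proof}
By Lemma~\ref{l-asym}~ii), the operators $\EE^\pm$ preserve the decay condition. They are isomorphisms between the weights $j-2$ and $j$ when $\ld\neq\ld_j=\ld_{2-j}$. This gives both isomorphisms.

For the last assertion we show that $Z_{-b}(\one_{l-2}\otimes U)=0$. By induction on $\dim U$ we may assume that $U$ is trivial, and by i) we may pass to weight $0$. A square integrable eigenfunction of weight $0$ with eigenvalue $\ld_l\leq0$ is constant. It vanishes if $\ld_l<0$ or if it decays at a cusp.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-dim}]
i) Here $\mu=m$. If $m=0$, Lemma~\ref{l-alg}~ii) gives the formula at once. If $m>0$, then Lemma~\ref{l-shift}~i) yields a non-zero cusp form of weight $0$, so $\ld>0$. Lemma~\ref{l-alg}~ii) gives $\dim\coker A_U\geq(m-\mu')\dim U$ for all unipotent $U$. Proposition~\ref{p-rank} forces $\mu'=m$, which is the formula.

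ii) We may assume $m>0$, so that $\ld>0$. Apply Proposition~\ref{p-red}~ii) with $-b$ in place of $b$, where $0<b<1$. We obtain an $(m+p)\times m$ matrix $A'$ that presents $\Sc_k(\Gm,\ld)$. Lemma~\ref{l-alg}~ii) gives the formula with some $m'\leq m+p$, together with
\[ \dim Z_{-b}(\one_k\otimes U)=\dim\ker A'_U\geq(m-m')\dim U. \]
The left side is the dimension of the cokernel, on $U^*$, of the matrix $A$ for weight $-k$. So $m'\geq m$ by Proposition~\ref{p-rank}.
\end{proof}

\subsection{Holomorphic forms and eigenvalues of holomorphic type}
Let $D$ be the sum of the cusps on $X$, and $\Lb_l$ the line bundle of holomorphic forms of even weight $l$ that are regular at the cusps. Then $K_X\cong\Lb_2(-D)$, and Serre duality takes the form
\begin{equation}\label{serre}
h^1\bigl(\Lb_l(jD)\bigr)=h^0\bigl(\Lb_{2-l}(-(j+1)D)\bigr).
\end{equation}

A unipotent $\Gm$-module $U$ is trivial on elliptic elements, and so defines a flat bundle on $X\smallsetminus D$. Let $\U$ be its canonical extension to $X$ \cite{Dl}. Near a cusp, its sections are those for which $e^{-2\pi izN_\kappa}F_\kappa(z)$, with $N_\kappa$ nilpotent, is a power series in $e^{2\pi iz}$. The functor $U\mapsto\U$ is exact, commutes with duals, and takes the trivial module to $\mathcal O_X$. The space $H^0(\Lb_l(jD)\otimes\U)$ consists of the holomorphic $U$-valued forms of weight $l$ that are $O(y^Ce^{2\pi jy})$ on the strips.

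\begin{lem}\label{l-petri}
Let $L$ be a line bundle on $X$. If $h^0(L)h^1(L)=0$, then $h^0(L\otimes\U)=h^0(L)\dim U$ for all unipotent $U$. Otherwise $h^0(L\otimes\U)<h^0(L)\dim U$ for $U=U_2$.
\end{lem}
\begin{proof}
The bundle $L\otimes\U$ is an iterated extension of copies of $L$. This gives the first assertion, and the inequality $\leq$ in general.

The second assertion is the usual computation with the Petri map. Take non-zero $\varphi\in H^0(L)$ and $\varphi'\in H^0(K_X\otimes L^{-1})$. Then $\varphi\varphi'$ is a non-zero holomorphic differential. Since $H^1(X,\CC)\to H^1(X,\mathcal O_X)$ is onto, there is a class $\alpha\in H^1(X,\CC)\subset\hom(\Gm,\CC)$ whose image pairs non-trivially with $\varphi\varphi'$. Let $U\subset U_2$ be the two-dimensional module defined by $\alpha$. The connecting map of $0\to L\to L\otimes\U\to L\to0$ is, up to sign, the cup product with $\alpha$. It does not kill $\varphi$, as pairing with $\varphi'$ shows. So the inequality is strict for $U$, and hence for $U_2$.
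\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-hol}]
The correspondence in Lemma~\ref{l-sect} identifies the invariants of order $q$ with $H^0(\Lb_k(\fl aD)\otimes\U_q)$. Apply Lemma~\ref{l-petri} and \eqref{serre}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-type}]
By complex conjugation we may assume $k<0$. Put $L=\Lb_l(-(\fl a+1)D)$. By Proposition~\ref{p-red}~ii) and Lemma~\ref{l-shift}~ii),
\begin{equation}\label{cok}
\dim\coker A_U=h^0(L\otimes\U^*).
\end{equation}
In particular $\mu=h^0(L)$. Now $A=0$ if and only if \eqref{cok} equals $\mu\dim U$ for all $U$. By Lemma~\ref{l-petri} this means $h^0(L)h^1(L)=0$. By \eqref{serre} we have $h^1(L)=h^0(\Lb_{2-l}(\fl aD))$. This proves the criterion.

Let $a=0$. For $l\geq4$ we have $h^1(L)=0$, and the formula follows. For $l=2$ we have $L=K_X$. By \eqref{cok}, Serre duality and Riemann--Roch,
\[ \dim\ker A_{U_q}=p\dim U_q+h^0(K_X\otimes\U_q^*)=(p+g-1)\dim U_q+h^0(\U_q). \]
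The number $h^0(\U_q)$ is the dimension of the space of invariants of order $q$ in $\E_0^{0,\mathrm{hol}}(\Gm)$. Differentiation maps this module onto $\E_2^{0,\mathrm{hol}}(\Gm)$, and its kernel, the constants, is exactly the space of invariants. So $f$ has order $q+1$ if and only if $df$ has order $q$. The module $\E_2^{0,\mathrm{hol}}(\Gm)$ is maximally perturbable by Theorem~\ref{t-hol}, and its invariants have dimension $g+p-1$. Hence
\[ \Hilb\bigl(\M_k(\Gm,0)\bigr)=\frac{p+g-1}{1-nt}+1+\frac{(g+p-1)t}{1-nt}=\frac{p+g-gt}{1-nt}.\qedhere \]
\end{proof}

\subsection{Polynomial growth}
\begin{proof}[Proof of Theorem~\ref{t-poly}]
Let $p\geq1$. The equivalence of a) and c) is the case $a=0$ of Theorems~\ref{t-dim} and~\ref{t-type}, because non-zero entire forms of weight $2-l\leq0$ exist only for $l=2$. By Lemma~\ref{l-alg}~i), applied to the matrix that presents $\Sc_k(\Gm,\ld)$, statement b) holds if and only if $\dim Z_{-b}(\one_k\otimes U)=\mu\dim U$ for all unipotent $U$. This says that the matrix $A$ for $\M_{-k}(\Gm,\ld)$ vanishes. Since c) is unchanged by $k\mapsto-k$, it is equivalent to b).

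Let $p=0$, so that $g\geq1$ and a) and b) coincide. We may assume $k\leq0$. If $\mu=0$, then $A=0$. If $\ld$ has holomorphic type $l\geq4$, then \eqref{cok} holds with $L=\Lb_l$ and $h^1(L)=0$, so again $A=0$.

In the remaining cases we must show that $A\neq0$. The characters of $\pi_1(X)$ are characters of $\Gm$, and they form a holomorphic family over $H^1(X,\CC)$. By Proposition~\ref{p-red}~iii) it suffices to find one such character $\chi'$ with $\dim Z_{-b}(\one_{|k|}\otimes\chi')<\mu$.

If $\ld$ has holomorphic type $2$, take $\chi'$ unitary and non-trivial. It has no harmonic sections of weight $0$. So $Z_{-b}(\one_2\otimes\chi')$ consists of the holomorphic differentials with character $\chi'$, and has dimension $g-1$. On the other hand $\mu\geq g$. Now use Lemma~\ref{l-shift}~ii).

If $\ld$ is not of holomorphic type, Lemma~\ref{l-shift}~i) reduces us to weight $0$. The eigenvalue equation is then $\partial\db u=Vu$ on $X$, where $V$ is $i\ld/2$ times the hyperbolic area form. In a local coordinate $z$ on $X$ at an elliptic point of order $v$, we have $V=O(|z|^{2/v-2})$. So $V\in L^\alpha$ for some $\alpha>1$. Since $u$ is bounded, and isolated singularities of bounded harmonic functions are removable, the equation holds across these points in the sense of distributions. Proposition~\ref{p-cpt} below provides $\chi'$ with $Z_{-b}(\one_0\otimes\chi')=0$.
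\end{proof}

\appendix
\section{Characters of compact surfaces}
The proof of the following proposition combines Thomas's use of non-unitary characters \cite{Th} with the oscillating phases of Bukhgeim \cite{Bu}, which were carried over to Riemann surfaces by Guillarmou and Tzou \cite{GT}. The notation of this appendix is independent of the rest of the paper.

\begin{prop}\label{p-cpt}
Let $X$ be a compact Riemann surface of positive genus, and $V$ a $2$-form with coefficients in $L^\alpha$ for some $\alpha>1$. There is a character of $\pi_1(X)$ for which $\partial\db u=Vu$ has no non-zero continuous equivariant solution on the universal cover of $X$.
\end{prop}
\begin{proof}
The holomorphic differentials with only simple zeros form a non-empty open cone, since the canonical system has no base points. Taking imaginary parts of periods identifies the holomorphic differentials with $H^1(X,\RR)$. So we can choose $d\Phi$ in this cone with imaginary parts of periods in $\pi\ZZ$. Then $E=e^{\Phi-\bar\Phi}$ is a function on $X$ of modulus one.

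Fix a non-trivial flat unitary line bundle $L$. On sections of $L$ the operator $\partial\db$ has an inverse $G$, which gains two derivatives in $L^r$ for $1<r<\infty$. Let $\mathcal H$ be the finite-dimensional space of $L$-valued $(0,1)$-forms $\beta$ with $\partial\beta=0$, with any norm. For an integer $t>0$, consider the character of $L$ multiplied by that of $e^{t\Phi}$. A solution for this character is $u=e^{t\Phi}v$, with $v$ a continuous section of $L$. By elliptic regularity $w=E^t\db v$ is in $L^2$, and it satisfies $\partial w=E^tVv$. Hence, with $S_t=G\partial E^{-t}$,
\begin{equation}\label{a1}
v=S_tw,\qquad w=\beta+\db G(E^tVv),\qquad\beta\in\mathcal H.
\end{equation}
Define $q>2$ by $1/\alpha+2/q=1$, with conjugate exponent $q'$. Multiplication by $V$ is bounded from $L^q$ to $L^{q'}$.

We first show that, for both signs of $t$,
\begin{equation}\label{a2}
\|S_t\beta\|_q\ll|t|^{-1/2-1/q}\|\beta\|\qquad(\beta\in\mathcal H).
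\end{equation}
Let $\|\beta\|=1$ and $1/r=1/2+1/q$, so that $G\partial:L^r\to L^q$ is bounded. Let $\eta$ be a standard cutoff function at the scale $\delta=|t|^{-1/2}$, equal to $1$ near the zeros of $d\Phi$. Then $\|\eta\beta\|_r\ll\delta^{1+2/q}$, which is the required size. Write $(1-\eta)\beta=h\,d\bar\Phi$. The zeros being simple, $\|h\|_q$ and $\|\db h\|_r$ are both $\ll\delta^{2/q-1}$. Since $\db(E^{-t}h)=tE^{-t}h\,d\bar\Phi+E^{-t}\db h$, we have
\[ S_t(h\,d\bar\Phi)=t^{-1}\bigl(E^{-t}h-S_t\db h\bigr). \]
This proves \eqref{a2}.

Next, $\db G:L^{q'}\to L^2$ and $G\partial:L^2\to L^q$ are compact, and multiplication by $E^{-t}$ tends weakly to zero on $L^2$. So $S_t\db G:L^{q'}\to L^q$ tends to zero in norm. For large $t$, \eqref{a1} and \eqref{a2} therefore give
\begin{equation}\label{a3}
\|v\|_q\ll t^{-1/2-1/q}\|\beta\|.
\end{equation}

By Stokes' theorem, $\db$-exact forms are orthogonal to $\mathcal H$. In particular $\int E^{-t}w\wedge\bar\beta=0$. Insert \eqref{a1}, use that $E^t\beta-\db S_{-t}\beta\in\mathcal H$, and integrate by parts. With \eqref{a2} and \eqref{a3} this gives
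\begin{equation}\label{a4}
\Bigl|\int_XE^{-t}\beta\wedge\bar\beta\Bigr|=\Bigl|\int_XE^tVv\;\overline{S_{-t}\beta}\Bigr|\ll t^{-1-2/q}\|\beta\|^2.
\end{equation}
At each zero $x$ of $d\Phi$ choose a coordinate $z$ with $\Phi=\Phi(x)+z^2$, and write $\beta=\beta_x(z)\,d\bar z$. By stationary phase,
\[ \int_XE^{-t}\beta\wedge\bar\beta=\frac{\pi i}t\sum_xE(x)^{-t}|\beta_x(0)|^2+O(t^{-2}\|\beta\|^2). \]
The form $\sum_x|\beta_x(0)|^2$ is positive definite on $\mathcal H$. Indeed, if it vanishes, then $\bar\beta/d\Phi$ is a holomorphic section of $L^{-1}$, and so is zero. Let $t\to\infty$ through integers for which $E(x)^t\to1$ at all zeros $x$. For large $t$ in this sequence, the left side of \eqref{a4} is $\gg t^{-1}\|\beta\|^2$. Hence $\beta=0$, and $v=0$ by \eqref{a3}.
\end{proof}

\section{Index of notation}
\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
$V^{\Lambda,q}$, $\Hilb$, $R$, $\mm$, $U_q$, $A_U$ & \S\ref{s-alg} & $\tGm$, $\zeta$, $\pi_\kappa$, $\tilde\E^a_k$ & \S\ref{s-cover}\\
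$g$, $p$, $n$, $X$, $\ld_l$ & \S\ref{s-maass} & $\one_k$, $\Sigma(U)$, $\B^s_b$, $P$, $Z_b$ & \S\ref{s-four}\\
$\E^a_k$, $\M_k$, $\Sc_k$, $S_k$, $S^a_k$ & \S\ref{s-maass} & $\EE^\pm$, $D$, $\Lb_l$, $\U$ & \S\ref{s-proofs}
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{Br} R. Bruggeman, \emph{Families of automorphic forms}, Birkh\"auser, 1994.
\bibitem{BD} R. Bruggeman, N. Diamantis, \emph{Higher-order Maass forms}, Algebra Number Theory 6 (2012), 1409--1458; arXiv:1003.4116.
\bibitem{Bu} A. L. Bukhgeim, \emph{Recovering a potential from Cauchy data in the two-dimensional case}, J. Inverse Ill-Posed Probl. 16 (2008), 19--33.
\bibitem{CHO} G. Chinta, I. Horozov, C. O'Sullivan, \emph{Noncommutative modular symbols and Eisenstein series}, arXiv:1704.02305.
\bibitem{Co} P. M. Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.
\bibitem{De1} A. Deitmar, \emph{Lewis--Zagier correspondence for higher order forms}, Pacific J. Math. 249 (2011), 11--21.
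\bibitem{De2} A. Deitmar, \emph{Higher order invariants in the case of compact quotients}, Cent. Eur. J. Math. 9 (2011), 85--101.
\bibitem{Dl} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.
\bibitem{DO} N. Diamantis, C. O'Sullivan, \emph{The dimensions of spaces of holomorphic second-order automorphic forms and their cohomology}, Trans. Amer. Math. Soc. 360 (2008), 5629--5666.
\bibitem{DS} N. Diamantis, D. Sim, \emph{The classification of higher-order cusp forms}, J. Reine Angew. Math. 622 (2008), 121--153.
\bibitem{GT} C. Guillarmou, L. Tzou, \emph{Calder\'on inverse problem with partial data on Riemann surfaces}, Duke Math. J. 158 (2011), 83--120.
\bibitem{JO} J. Jorgenson, C. O'Sullivan, \emph{Unipotent vector bundles and higher-order non-holomorphic Eisenstein series}, J. Th\'eor. Nombres Bordeaux 20 (2008), 131--163.
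\bibitem{LM} R. Lockhart, R. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa (4) 12 (1985), 409--447.
\bibitem{NIST} F. W. J. Olver et al. (eds.), \emph{NIST handbook of mathematical functions}, Cambridge University Press, 2010.
\bibitem{PR} Y. Petridis, M. Risager, \emph{Dissolving cusp forms: higher order Fermi's golden rules}, arXiv:1003.2820.
\bibitem{PS} R. Phillips, P. Sarnak, \emph{On cusp forms for co-finite subgroups of $\mathrm{PSL}(2,\RR)$}, Invent. Math. 80 (1985), 339--364.
\bibitem{Th} L. E. Thomas, \emph{Time dependent approach to scattering from impurities in a crystal}, Comm. Math. Phys. 33 (1973), 335--343.
\end{thebibliography}
\end{document}
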